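\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sSet}{\mathit{sSet}}
\newcommand{\nsSet}{\mathit{nsSet}}
\newcommand{\PoSet}{\mathit{PoSet}}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\Sd}{\mathit{Sd}}
\newcommand{\Ex}{\mathit{Ex}}

\title{Mapping Cones and the Homotopy Theory of\\ Non-singular Simplicial Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Call a simplicial set \textbf{non-singular} when each of its
non-degenerate simplices has an injective representing map. Fjellbo showed that
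such simplicial sets form a proper, cofibrantly generated model category,
right-induced from simplicial sets and Quillen equivalent to them. We give a
short proof. Attaching a doubly subdivided simplex along its boundary is
exactly the formation of a mapping cone, and the desingularization of this
mapping cone can be read off from that of the mapping cylinder. The model
structure, its propriety and the Quillen equivalence all follow from this one
computation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is the pair of adjunctions
\begin{equation}\label{eq:adjunctions}
\xymatrix@C=3.5em{
\sSet \ar@<.7ex>[r]^{\Sd^2} &
\sSet \ar@<.7ex>[l]^{\Ex^2} \ar@<.7ex>[r]^{D} &
\nsSet \ar@<.7ex>[l]^{U}
}
\end{equation}
in which $\sSet$ is the category of simplicial sets, $\Sd$ is Kan's subdivision
and $\Ex$ is its right adjoint. The right hand adjunction comes from the work
of Waldhausen, Jahren and Rognes \cite[Def.~1.2.2, Rem.~2.2.12]{WJR13}.

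\begin{definition}
An $n$-simplex of a simplicial set $X$ is \textbf{embedded} if the map
$\Delta[n]\to X$ that represents it is injective, and $X$ is
\textbf{non-singular} if all its non-degenerate simplices are embedded. These
simplicial sets span a full subcategory $\nsSet$. The inclusion is written $U$,
and its left adjoint $D$ is called \textbf{desingularization}.
\end{definition}

\noindent Desingularization can destroy homotopy type. For instance, it turns
the circle $\Delta[1]/\partial\Delta[1]$ into a point. Fjellbo's theorem
\cite[Thm.~1.2]{Fj20} says that two subdivisions repair this.

\begin{theorem}[Fjellbo]\label{thm:main}
Let $\sSet$ carry its standard model structure. Then $\nsSet$ has a proper,
cofibrantly generated model structure whose weak equivalences and fibrations
are the maps that $\Ex^2U$ takes to weak equivalences and Kan fibrations,
respectively. For this structure, the adjunction
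\[D\Sd^2:\sSet\rightleftarrows\nsSet:\Ex^2U\]
is a Quillen equivalence.
\end{theorem}

\noindent The proof in \cite{Fj20} is the only earlier one that we know of;
Wei's work on ordered simplicial complexes \cite{We25} takes the theorem as an
input. That proof introduces Str\o m maps, an analogue of Thomason's Dwyer maps
\cite{Th80}, and shows that they are stable under cobase change in $\nsSet$.
Its hardest step is a transfinite construction of certain desingularizations,
one simplex at a time \cite[\S5]{Fj20}. It also relies on a separate paper of
Fjellbo and Rognes \cite{FR22}.

Two observations make the argument short. First, $\Sd^2\Delta[n]$ is isomorphic
to a cylinder on its boundary with a cone glued to one end. We therefore only
have to desingularize ordinary mapping cones, and we need no auxiliary class of
maps and no study of horns. Second, the free end of the mapping cylinder
survives desingularization because it is already embedded in a non-singular
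quotient of the cylinder, namely the cone. This remark replaces the transfinite
construction. We also prove the case of \cite{FR22} that we need, in one
paragraph. No result of \cite{Fj20} or \cite{FR22} is assumed.

Section~\ref{sec:pre} lists the background, and Section~\ref{sec:strategy}
describes the method and its sources. The substance of the proof is in
Sections~\ref{sec:behavior} and~\ref{sec:cells}. From it we deduce the model
structure in Section~\ref{sec:lifting}, propriety in Section~\ref{sec:proper}
and the Quillen equivalence in Section~\ref{sec:inverse}.
Section~\ref{sec:relations} recovers the comparison with the model categories
of Jardine and Raptis.

\section{Pre-existing results}\label{sec:pre}

\subsection{Simplicial sets}

Operators act on the right of simplices, and $\delta_i$ and $\sigma_i$ are the
elementary face and degeneracy operators. We write $x_i$ for the $i$-th vertex
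of a simplex $x$, and $N$ for the nerve. Let $I$ be the set of boundary
inclusions $\partial\Delta[n]\to\Delta[n]$ and $J$ the set of horn inclusions
$\Lambda^k[n]\to\Delta[n]$. We use the following classical facts, for which see
\cite{Ka57}, \cite[Ch.~4]{FP90} and \cite[Chs.~I--III]{GJ99}.

\begin{enumerate}
\item[(S1)] The standard model structure on $\sSet$ is proper and is
cofibrantly generated by $I$ and $J$. Its cofibrations are the injective maps,
and each of them is a relative $I$-cell complex. Simplicial homotopy
equivalences are weak equivalences.
\item[(S2)] A filtered colimit of weak equivalences is a weak equivalence. In
particular, so is a transfinite composition of weak equivalences.
\item[(S3)] The functor $\Sd$ preserves colimits and injective maps. If $K$ is
an ordered simplicial complex, such as a simplicial subset of the nerve of a
poset, then $\Sd\,K$ is the nerve of the poset of non-degenerate simplices of
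$K$, compatibly with inclusions of subcomplexes.
\item[(S4)] The last vertex map $d_K:\Sd\,K\to K$ and its adjoint
$e_K:K\to\Ex\,K$ are natural weak equivalences. Hence $\Sd$ and $\Ex$ preserve
and reflect weak equivalences.
\end{enumerate}

\subsection{Non-singular simplicial sets}

We usually omit $U$, and we write $\eta_X:X\to DX$ for the unit. Thus every map
from $X$ to a non-singular simplicial set factors uniquely through $\eta_X$.
This is all that we need to know about $D$. Being a full reflective
subcategory, $\nsSet$ is complete and cocomplete: limits are formed in $\sSet$,
and colimits are formed by applying $D$ to colimits in $\sSet$. The symbol
$X\sqcup_AB$ always means a pushout in $\sSet$.

A simplex is embedded if and only if its vertices are distinct, since an
operator is determined by its values. So $X$ is non-singular if and only if
every simplex with a repeated vertex is degenerate. In particular, nerves of
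posets are non-singular.

\begin{lemma}\label{lem:closure}
Non-singular simplicial sets are closed in $\sSet$ under filtered colimits and
under pushouts of two injective maps.
\end{lemma}

\begin{proof}
In both cases, a simplex of the colimit with a repeated vertex is the image of
a simplex with a repeated vertex in some object of the diagram. The latter
simplex is degenerate, and hence so is the former.
\end{proof}

\section{Strategy of the proof}\label{sec:strategy}

Like Fjellbo, we follow Thomason \cite{Th80} in lifting the model structure
across an adjunction. The tool is the following result
\cite[Thm.~11.3.2]{Hi03}.

\begin{theorem}[Kan]\label{thm:kan}
Let $F:\sSet\rightleftarrows\mathcal N:G$ be an adjunction with $\mathcal N$
complete and cocomplete. Suppose that
\begin{enumerate}
\item $FI$ and $FJ$ permit the small object argument, and
\item $G$ sends every relative $FJ$-cell complex to a weak equivalence.
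\end{enumerate}
Then $FI$ and $FJ$ cofibrantly generate a model structure on $\mathcal N$ in
which $f$ is a weak equivalence, or a fibration, exactly when $Gf$ is one.
Moreover, $(F,G)$ is a Quillen pair.
\end{theorem}

\noindent We take $(F,G)=(D\Sd^2,\Ex^2U)$. By (S4), the intended weak
equivalences of $\nsSet$ are the maps that are weak equivalences in $\sSet$.
The issue is to compare pushouts in the two categories, and we do this by
tracking a property of objects.

\begin{definition}
A simplicial set $X$ is \textbf{tame} if $\eta_X:X\to DX$ is a weak
equivalence.
\end{definition}

\noindent Non-singular simplicial sets are tame. We will show that tameness is
preserved by attaching doubly subdivided cells, and each part of
Theorem~\ref{thm:main} will follow from this.

Several ingredients have earlier sources. The idea of deforming a neighborhood
of the boundary, and then gluing in the rest of the cell along injective maps,
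is Thomason's \cite[Prop.~4.3]{Th80}. Ara and Maltsiniotis axiomatized it
\cite[Thm.~4.11]{AM14}, and Fjellbo adapted it to $\nsSet$ \cite[\S6]{Fj20}.
The first and last steps in the proof of Proposition~\ref{prop:cone} are a
simple case of this idea. The statement of Lemma~\ref{lem:paths} is due to
Fjellbo and Rognes \cite[Prop.~1.3]{FR22}, whose proof begins in the same way
and continues by computing with the generators of a prism.
Lemma~\ref{lem:collar} is an elementary description of the face poset of a
cone, and we claim only its use here. Fiore and Paoli \cite[\S3]{FP10} use a
decomposition of the same poset that is adapted to horns.

\section{Behavior of desingularization on mapping cones}\label{sec:behavior}

We first show that desingularization respects simplicial homotopies.

\begin{lemma}\label{lem:paths}
If $Y$ is non-singular, then so is the simplicial mapping set $Y^{\Delta[1]}$.
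\end{lemma}

\begin{proof}
Any simplex $y$ of $Y$ can be written $y=z\sigma$ with $z$ non-degenerate. The
vertices of $z$ are distinct, so $y_i=y_j$ if and only if
$\sigma(i)=\sigma(j)$. Consequently:
\begin{enumerate}
\item[(a)] if $y_i=y_j$ and $i<j$, then $y_i=y_{i+1}$;
\item[(b)] if $y_i=y_{i+1}$, then $y\delta_i=y\delta_{i+1}$.
\end{enumerate}
Let $\varphi:N([n]\times[1])\to Y$ be an $n$-simplex of $Y^{\Delta[1]}$ whose
$i$-th and $j$-th vertices agree, where $i<j$. By (a), we have
$\varphi(i,e)=\varphi(i+1,e)$ for $e=0,1$. Let
$\rho=\delta_{i+1}\sigma_i:[n]\to[n]$, which sends $i+1$ to $i$ and fixes the
other elements. Given a chain $q_0\le\dots\le q_m$ in $[n]\times[1]$, put
$p_t=(\rho\times1)(q_t)$. Then $p_0\le\dots\le p_m$, and for each $t$ we have
$p_t\le q_t$ and $\varphi(p_t)=\varphi(q_t)$. Applying (b) to the simplex
$\varphi(p_0,\dots,p_t,q_t,\dots,q_m)$ gives
\[
\varphi(p_0,\dots,p_{t-1},q_t,\dots,q_m)
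=\varphi(p_0,\dots,p_t,q_{t+1},\dots,q_m),\qquad 0\le t\le m.
\]
Together these equations give $\varphi(q_0,\dots,q_m)=\varphi(p_0,\dots,p_m)$.
Thus $\varphi=\varphi\rho=(\varphi\delta_{i+1})\sigma_i$ is degenerate.
\end{proof}

\begin{corollary}\label{cor:homotopy}
A simplicial homotopy from $f:X\to X'$ to $g:X\to X'$ induces one from $Df$ to
$Dg$.
\end{corollary}

\begin{proof}
View the homotopy from $\eta_{X'}f$ to $\eta_{X'}g$ as a map
$X\to(DX')^{\Delta[1]}$. By Lemma~\ref{lem:paths}, it factors through $DX$. The
ends of the resulting homotopy are $Df$ and $Dg$, by the uniqueness of
factorizations through $\eta_X$.
\end{proof}

Let $Q$ be a poset, and let $Q_+$ be $Q$ with a new least element $\bot$. Put
$A=NQ$ and $CA=N(Q_+)$, so that $CA$ is a non-singular cone on $A$. The
\textbf{mapping cylinder} and the \textbf{mapping cone} of a map $f:A\to X$ are
\[
M=X\sqcup_{A\times\{0\}}(A\times\Delta[1])
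\qquad\text{and}\qquad
T=M\sqcup_ACA,
\]
where $A$ is included in $M$ as the free end $A\times\{1\}$.

\begin{proposition}\label{prop:cone}
If $X$ is tame, then the mapping cone $T$ of any map $f:NQ\to X$ is tame.
\end{proposition}

\begin{proof}
\emph{The cylinder is tame.} The inclusion $s:X\to M$ has the usual retraction
$r$. There is a simplicial homotopy from $sr$ to the identity, which is
stationary on $X$ and is given on $A\times\Delta[1]$ by
$((q,e),t)\mapsto(q,\min(e,t))$. So $s$ is a simplicial homotopy equivalence,
and by Corollary~\ref{cor:homotopy} so is $Ds$. Since
$\eta_M\circ s=Ds\circ\eta_X$, the map $\eta_M$ is a weak equivalence.

\emph{The free end stays embedded.} The order-preserving function
\[Q\times[1]\to Q_+,\qquad(q,0)\mapsto\bot,\quad(q,1)\mapsto q,\]
and the constant map from $X$ to $\bot$ together define a map $M\to CA$. Its
restriction to the free end is the inclusion $A\to CA$, and it factors through
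$DM$ because $CA$ is non-singular. Hence $A\to DM$ is injective.

\emph{The cone is tame.} By Lemma~\ref{lem:closure}, the pushout $DM\sqcup_ACA$
is now non-singular. The map
\[T=M\sqcup_ACA\longrightarrow DM\sqcup_ACA\]
induces a bijection on maps into any non-singular simplicial set, as $\eta_M$
does. It can therefore be identified with $\eta_T$. It is also the cobase
change of $\eta_M$ along the injective map $M\to T$, so it is a weak
equivalence because $\sSet$ is left proper.
\end{proof}

\section{On doubly subdivided cells}\label{sec:cells}

The next lemma is the reason for subdividing twice.

\begin{lemma}\label{lem:collar}
For each $n\ge0$, the simplicial set $A=\Sd^2\partial\Delta[n]$ is the nerve of
a finite poset $Q$, and there is an isomorphism
\[\Sd^2\Delta[n]\cong(A\times\Delta[1])\sqcup_{A\times\{1\}}CA\]
under which the boundary $A$ corresponds to $A\times\{0\}$.
\end{lemma}

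\begin{proof}
By a flag we mean a set of non-empty subsets of $[n]$ that is totally ordered
by inclusion. By (S3), we have $\Sd^2\Delta[n]=NP$ and $A=NQ$, where $P$ is the
poset of non-empty flags under inclusion and $Q$ consists of those that do not
have $[n]$ as a member. Identify $\bot\in Q_+$ with the empty flag. The set
$[n]$ can be added to any flag. So deleting $[n]$, and recording whether it was
present, is an isomorphism of posets
\[P\cong(Q_+\times[1])\setminus\{(\bot,0)\}\]
that takes $Q$ to $Q\times\{0\}$. A chain that avoids $(\bot,1)$ lies in
$Q\times[1]$. A chain that contains $(\bot,1)$ begins there, and so lies in
$Q_+\times\{1\}$. Hence $NP$ is the union of $N(Q\times[1])=A\times\Delta[1]$
and $N(Q_+\times\{1\})=CA$, and their intersection is $A\times\{1\}$.
\end{proof}

\begin{proposition}\label{prop:attach}
Let $K\to L$ be an injective map of simplicial sets, and let $\Sd^2K\to X$ be
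any map with $X$ tame. Then $X\sqcup_{\Sd^2K}\Sd^2L$ is tame.
\end{proposition}

\begin{proof}
If $K\to L$ belongs to $I$, then the pushout is a mapping cone by
Lemma~\ref{lem:collar}, and Proposition~\ref{prop:cone} applies. In general,
$K\to L$ is a relative $I$-cell complex and $\Sd^2$ preserves colimits, so the
pushout is built from $X$ by a transfinite sequence of such attachments.
Tameness persists at limit stages by (S2), since $UD$ preserves filtered
colimits by Lemma~\ref{lem:closure}.
\end{proof}

\section{The two lifting conditions}\label{sec:lifting}

The sources and targets of the maps in $\Sd^2I$ and $\Sd^2J$ are nerves of
finite posets, by (S3). So we may identify these two sets with $D\Sd^2I$ and
$D\Sd^2J$.

\begin{proposition}\label{prop:model}
The sets $\Sd^2I$ and $\Sd^2J$ cofibrantly generate a model structure on
$\nsSet$ with the weak equivalences and fibrations of Theorem~\ref{thm:main},
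and $(D\Sd^2,\Ex^2U)$ is a Quillen pair.
\end{proposition}

\begin{proof}
We check the conditions of Theorem~\ref{thm:kan}. The first holds because the
sources of the generators are finite simplicial sets and because filtered
colimits in $\nsSet$ are formed in $\sSet$, by Lemma~\ref{lem:closure}.

For the second, let $A\to B$ belong to $\Sd^2J$, and let $A\to X$ be a map in
$\nsSet$. The cobase change of $A\to B$ in $\nsSet$ is the composite
\[X\longrightarrow X\sqcup_AB\xrightarrow{\ \eta\ }D(X\sqcup_AB).\]
The first map is a trivial cofibration in $\sSet$, since $A\to B$ is one by
(S3) and (S4). The second is a weak equivalence by
Proposition~\ref{prop:attach}. By Lemma~\ref{lem:closure} and (S2), transfinite
compositions of such maps in $\nsSet$ are weak equivalences, and $\Ex^2$
preserves weak equivalences.
\end{proof}

\section{On propriety}\label{sec:proper}

\begin{proposition}\label{prop:proper}
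The model structure of Proposition~\ref{prop:model} is proper.
\end{proposition}

\begin{proof}
Right propriety is inherited from $\sSet$, as $\Ex^2U$ preserves pullbacks and
fibrations, and preserves and reflects weak equivalences.

For left propriety, fix a weak equivalence $w:X\to X'$ in $\nsSet$. Given
$X\to Y$ in $\nsSet$, let
\[w_Y:Y\to Y'=D(Y\sqcup_XX')\]
be the cobase change of $w$. Suppose that $w_Y$ is a weak equivalence, and that
$Z=D(Y\sqcup_AB)$ is obtained from $Y$ by attaching a member $A\to B$ of
$\Sd^2I$. Pasting pushouts in $\nsSet$ shows that $w_Z$ is the result of
applying $D$ to
\[Y\sqcup_AB\longrightarrow Y'\sqcup_AB.\]
This map is the cobase change of $w_Y$ along the injective map
$Y\to Y\sqcup_AB$, so it is a weak equivalence. Its source and target are tame
by Proposition~\ref{prop:attach}. Hence $w_Z$ is a weak equivalence.

The formation of $w_Y$ commutes with filtered colimits. By transfinite
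induction, with Lemma~\ref{lem:closure} and (S2) at limit stages, $w_Y$ is thus
a weak equivalence whenever $X\to Y$ is a relative $\Sd^2I$-cell complex in
$\nsSet$. Any cofibration $X\to Y$ is a retract under $X$ of such a complex
$X\to Z$, by the small object argument and the retract argument. Then $w_Y$ is
a retract of $w_Z$, and so it is a weak equivalence.
\end{proof}

\section{A homotopy inverse}\label{sec:inverse}

\begin{proposition}\label{prop:equivalence}
The Quillen pair $(D\Sd^2,\Ex^2U)$ is a Quillen equivalence.
\end{proposition}

\begin{proof}
Let $K$ be a simplicial set. The unit $u:K\to\Ex\,\Sd\,K$ satisfies
$\Ex(d_K)\circ u=e_K$, so it is a weak equivalence by (S4). It follows that a
map $h:\Sd\,K\to Y$ is a weak equivalence if and only if its adjoint
$\Ex(h)\circ u$ is one.

Proposition~\ref{prop:attach}, applied to $\emptyset\to K$ and $X=\emptyset$,
shows that $\Sd^2K$ is tame. So a map $g:D\Sd^2K\to Y$ in $\nsSet$ is a weak
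equivalence if and only if $g\circ\eta:\Sd^2K\to Y$ is one. By two applications
of the first paragraph, this holds if and only if the adjoint $K\to\Ex^2UY$ of
$g$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:model}, \ref{prop:proper}
and~\ref{prop:equivalence}.
\end{proof}

\section{Neighboring model categories}\label{sec:relations}

The remaining comparisons of \cite[\S10]{Fj20} are formal consequences of the
theorem, for the same reason as there. Jardine \cite{Ja13} gives $\sSet$ a
second model structure, and Raptis \cite{Ra10}, building on \cite{Th80,Ci99},
gives one to the category $\PoSet$ of posets. Their weak equivalences and
fibrations are created from the standard ones by $\Ex^2$ and by $\Ex^2N$,
respectively, and both of these functors are right Quillen equivalences. The
nerve $N:\PoSet\to\nsSet$ has a left adjoint $q$, obtained by restricting the
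left adjoint of $N:\PoSet\to\sSet$.

\begin{corollary}
With Jardine's structure on $\sSet$ and Raptis' structure on $\PoSet$, the
adjunctions $D:\sSet\rightleftarrows\nsSet:U$ and
$q:\nsSet\rightleftarrows\PoSet:N$ are Quillen equivalences.
\end{corollary}

\begin{proof}
Both $U$ and $N$ preserve fibrations and weak equivalences by definition, so
they are right Quillen functors. Since $\Ex^2$, $\Ex^2U$ and $\Ex^2UN$ are
right Quillen equivalences, so are $U$ and $N$, by the two-out-of-three
property \cite[Cor.~1.3.15]{Ho99}.
\end{proof}

\end{document}
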